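\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fBCS}{\mathsf{f}_{\mathrm{BCS}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}

\title{A short proof of the universality of the BCS energy gap}
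\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Henheik and Lauritsen (J.~Spectr.~Theory 15 (2025)) proved that, at weak coupling,
the BCS energy gap in units of the critical temperature $T_c$ follows a universal
curve in $T/T_c$. We give a short, elementary proof of their theorem which uses
neither Birman--Schwinger operators nor Ginzburg--Landau theory. It rests on an
exact identity from which the interaction has dropped out. The resulting relative
error is uniform on the whole interval $0\le T<T_c$, which also settles their
question about the joint limit of weak coupling and $T\to T_c$. With an additional
comparison of free energies we obtain their second theorem, on two-dimensional
systems, without its non-degeneracy assumption.
\end{abstract}

\section{Introduction}\label{sec:intro}

According to the theory of Bardeen, Cooper and Schrieffer (BCS) \cite{BCS}, the
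energy gap $\Xi$ and the critical temperature $T_c$ of a weakly coupled $s$-wave
superconductor are related by
\begin{equation}\label{eq:law}
 \Xi\approx T_c\,\fBCS(h),\qquad h:=\sqrt{1-T/T_c},
\end{equation}
where the function $\fBCS$ is the same for all materials \cite{Leg}. It equals about
$1.76$ at $T=0$ and behaves like $3.06\,h$ near the phase transition.

Henheik and Lauritsen \cite{HL} proved \eqref{eq:law} for interactions $\lambda V$
with $\lambda\to0$, in dimensions $d\in\{1,2,3\}$. Their proof has two separate parts.
An expansion of Birman--Schwinger operators to all orders in $\lambda$ gives the
relative error $O(h^{-1}\ee^{-c/\lambda})$, and the derivation of Ginzburg--Landau
theory gives the relative error $O(h\ee^{c'/\lambda})+o(1)$. Neither bound is small
for $\ee^{-c'/\lambda}\le h\le \ee^{-c/\lambda}$.

In this paper we replace both parts by one argument. If the gap equation at
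temperature $T$ is paired with a solution of the linearized equation at $T_c$, the
interaction cancels. What remains is a single scalar equation, which is monotone in
the size of the gap and is a small perturbation of the equation defining $\fBCS$.

\subsection{Mathematical formulation of BCS theory}

The setting is that of \cite{HL}. Fix $d\in\{1,2,3\}$ and a chemical potential
$\mu>0$, and write $\xi=p^2-\mu$. The interaction is $\lambda V$ with $\lambda>0$.

\begin{assumption}\label{ass:basic}
The potential $V$ is real, radial, and belongs to $L^1(\R^d)\cap L^{p_V}(\R^d)$.
Here $p_V=1$ for $d=1$, $1<p_V<\infty$ for $d=2$, and $p_V=3/2$ for $d=3$.
\end{assumption}

We work in momentum space, with the unitary Fourier transform. Let $\cH$ be the space
of even functions in $L^2(\R^d,(1+p^2)\ud p)$ and put
\[
 W:=-(2\pi)^{-d/2}\hat V .
\]
This function is real, radial and continuous, and $W*b=-\widehat{V\check b}$ for
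$b\in\cH$. (The convolution converges absolutely, since $\cH\subset L^q$ and
$W\in L^{q'}$ for $q=\min\{p_V,2\}$.)

A BCS state $\Gamma$ is a matrix function
$\hat\Gamma=\bigl(\begin{smallmatrix}\hat\gamma&\hat\alpha\\
\overline{\hat\alpha}&1-\hat\gamma\end{smallmatrix}\bigr)$
with $0\le\hat\Gamma\le1$, $(1+p^2)\hat\gamma\in L^1$ and $\hat\alpha\in\cH$.
Its free energy at temperature $T\ge0$ is
\begin{equation}\label{eq:functional}
 \cF_T[\Gamma]=\int_{\R^d}\Bigl(\xi\hat\gamma
 +T\operatorname{Tr}\hat\Gamma\log\hat\Gamma\Bigr)\ud p
 -\lambda\ip{\hat\alpha}{W*\hat\alpha},
\end{equation}
the last term being $\lambda\int V|\alpha|^2$. For a function or a constant $D$ we set
\[
 E_D=\sqrt{\xi^2+|D|^2},\qquad K_T^D=\frac{E_D}{\tanh(E_D/2T)},\qquad K_T=K_T^0,
\]
where the hyperbolic tangent is $1$ if $T=0$. We write $\Gamma_D$ for the matrix
function with entries $\hat\gamma=\frac12-\xi/(2K_T^D)$ and $\hat\alpha=D/(2K_T^D)$.

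\subsubsection{Critical temperature and energy gap}

The critical temperature is the finite number
\begin{equation}\label{eq:Tc}
 T_c:=\inf\{T>0: K_T+\lambda V\ge0\}.
\end{equation}
The condition means that $\lambda\ip{a}{W*a}\le\ip{a}{K_Ta}$ for all $a\in\cH$.
The following standard facts are the only results on BCS theory that we quote.

\begin{prop}[{\cite{HHSS,HS16}; see \cite[Section~1.1]{HLR} for $d=1,2$}]\label{prop:exist}
Under Assumption~\ref{ass:basic}, $\cF_T$ has a minimizer. Every minimizer equals
$\Gamma_\Delta$, where $\Delta=2\lambda W*\hat\alpha$ is called its gap function.
In particular, $\Delta$ solves the gap equation
\begin{equation}\label{eq:gap}
 \Delta=\lambda\,W*\frac{\Delta}{K_T^\Delta},\qquad \frac{\Delta}{K_T^\Delta}\in\cH .
\end{equation}
If $0\le T<T_c$, then $\Delta\not\equiv0$.
\end{prop}

The energy gap of a minimizer is
\begin{equation}\label{eq:Xi}
 \Xi:=\inf_{p\in\R^d}E_\Delta(p).
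\end{equation}
The $s$-wave case is defined by the next assumption.

\begin{assumption}[Negative type]\label{ass:neg}
We have $\hat V\le0$ and $\hat V(0)<0$; that is, $W\ge0$ and $W(0)>0$.
\end{assumption}

\begin{prop}[Uniqueness]\label{prop:unique}
Let Assumptions~\ref{ass:basic} and~\ref{ass:neg} hold and let $0\le T<T_c$. Then
\eqref{eq:gap} has exactly one non-zero solution $\Delta\ge0$. It is radial and
strictly positive. Up to a constant phase, it is the gap function of every minimizer.
\end{prop}

This is a variant of \cite[Proposition~1.4]{HL}. A direct proof is in
Appendix~\ref{app}.

\subsubsection{Weak coupling}

We call $V$ \emph{attractive on the Fermi sphere} if some even
$Y\in L^2(\Sph^{d-1})$ satisfies
\begin{equation}\label{eq:attr}
 \iint \overline{Y(e)}\,W\bigl(\sqrt\mu\,(e-e')\bigr)\,Y(e')\ud\sigma(e)\ud\sigma(e')>0,
\end{equation}
where $\sigma$ is the surface measure of $\Sph^{d-1}$. In the notation of \cite{HL},
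this says that $e_\mu<0$ on even functions. Assumption~\ref{ass:neg} implies
\eqref{eq:attr} with $Y=1$.

Throughout, $C$ and $c$ are positive constants that depend on $d$, $\mu$ and $V$, but
\emph{never on $\lambda$ or $T$}. The same holds for the constants in $O(\cdot)$ and
for the threshold in the phrase ``for small $\lambda$''. We write $A\asymp B$ for
$cB\le A\le CB$.

\subsection{Previous mathematical results}

\subsubsection{Universality of the energy gap}

The weak coupling asymptotics of $T_c$ and of the gap at $T=0$ were obtained in
\cite{FHNS,HS08} for $d=3$ and in \cite{HLR} for $d=1,2$, by the Birman--Schwinger
principle. Langmann and Triola \cite{LT} proved \eqref{eq:law} at positive
temperatures away from $T_c$, under smoothness and decay conditions on the kernel of
the radial gap equation. They determine the shape of $\Delta$ to all orders in
$\lambda$ and then subtract the equations at $T$ and at $T_c$. The first part of the
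proof in \cite{HL} adapts this subtraction. The second part builds on the derivation
of Ginzburg--Landau theory in \cite{FHSS,FL}. For non-zero angular momentum in two
dimensions, \cite{HL} also uses the description of the minimizers in \cite{DGHL}.

\subsubsection{Origin of the methods used here}

We keep from \cite{LT,HL} the idea of comparing $T$ directly with $T_c$, so that the
logarithmic divergences cancel. Pairing an equation with a zero mode of its
linearization is the usual solvability condition of bifurcation theory. On the Fermi
surface it is familiar from the physics of anisotropic superconductors \cite{Pok}.
Our point is that, used on all of $\R^d$, it makes any precise knowledge of the shape
of $\Delta$ unnecessary. Separating a shell around the Fermi sphere from the other
momenta is standard \cite{FHNS}, as is the replacement of $\hat\alpha$ by
$|\hat\alpha|$ \cite{HHSS,HS08}. Uniqueness of positive solutions of gap equations was
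studied in \cite{Van,Du}; our proof is the argument of Brezis and Oswald \cite{BO}.
The trial state in Section~\ref{sec:proof2d} is of the type used in \cite{FHSS}.

\subsection{Outline of the paper}

Section~\ref{sec:results} states the results. The main theorem is proved in
Section~\ref{sec:proofmain}, with Proposition~\ref{prop:unique} supplied by
Appendix~\ref{app}. Section~\ref{sec:proof2d} treats two dimensions and is not needed
for the main theorem.

\section{Main Result}\label{sec:results}

\subsection{Universal behavior of the $s$-wave energy gap}

For $h\in(0,1]$ let $t=1-h^2=T/T_c$, and define
\begin{equation}\label{eq:J}
 J(u):=\int_\R\left\{\frac{\tanh\bigl(\sqrt{s^2+u}/2t\bigr)}{\sqrt{s^2+u}}
 -\frac{\tanh(s/2)}{s}\right\}\ud s,\qquad u>0 .
\end{equation}
The universal function $\fBCS(h)>0$ is determined by $J(\fBCS(h)^2)=0$. We need only
the following known properties, which we reprove in Section~\ref{sec:scalar}.

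\begin{lemma}[Properties of $\fBCS$]\label{lem:f}
We have $-J'(u)\asymp(u+t^2)^{-1}$, and $J$ has exactly one zero. Moreover,
$\fBCS(h)\asymp h$ on $(0,1]$, and
$\fBCS(h)/h\to C_{\rm univ}:=\sqrt{8\pi^2/(7\zeta(3))}$ as $h\to0$.
\end{lemma}

\begin{thm}[Energy gap of $s$-wave superconductors]\label{thm:main}
Let $d\in\{1,2,3\}$ and $\mu>0$, and let $V$ satisfy Assumptions~\ref{ass:basic}
and~\ref{ass:neg}. For small $\lambda$ we have $0<T_c\le\ee^{-c/\lambda}$, and the
following hold uniformly in $0\le T<T_c$.
\begin{itemize}
\item[(a)] If $|\cdot|^{2\theta}V\in L^1(\R^d)$ for a fixed $\theta\in(0,1]$, then
\[
 \Xi=T_c\,\fBCS(h)\,\bigl(1+O(T_c^{\theta})\bigr).
\]
\item[(b)] With no further assumption on $V$,
\[
 \Xi=T_c\,\fBCS(h)\,\bigl(1+o_{\lambda\to0}(1)\bigr).
\]
\end{itemize}
The same formulas hold for the value of $|\Delta|$ on the Fermi sphere.
\end{thm}

At $T=T_c$ both sides vanish. Theorem~\ref{thm:main} contains the main theorem of
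Henheik and Lauritsen \cite[Theorem~2.4]{HL}. Their part~(a) is the case $\theta=1$,
with an extra factor $h^{-1}$ in the error. Their part~(b) has the extra hypothesis
$(1+|\cdot|)V\in L^2$ and the extra error $O(h\ee^{c'/\lambda})$.

\begin{remark}[Joint limit]
Part (b) and Lemma~\ref{lem:f} give $\Xi/(T_ch)\to C_{\rm univ}$ as
$(\lambda,h)\to(0,0)$, with no relation imposed between $\lambda$ and $h$. This was
conjectured in \cite[Remark~2.5]{HL}.
\end{remark}

\begin{remark}[On the proof]
Let $\Phi\ge0$ solve the linearized equation $\Phi=\lambda W*(\Phi/K_{T_c})$.
Since $W$ is even, this equation and \eqref{eq:gap} imply
\begin{equation}\label{eq:identity}
 \boxed{\ \int_{\R^d}\Phi\,\Delta\left(\frac1{K_T^\Delta}-\frac1{K_{T_c}}\right)\ud p=0\ }
\end{equation}
The bracket is concentrated where $|\xi|\lesssim T_c$. Replacing $\Phi$ and $\Delta$ by
their values on the Fermi sphere turns \eqref{eq:identity} into
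$J(\Delta(\sqrt\mu)^2/T_c^2)=0$. To justify this we need only a modulus of continuity
for $\Phi$ and $\Delta$. Near the expected gap the bracket is itself of order $h^2$,
so every error carries a factor $h^2$. This is why the regime $h\to0$ needs no
separate treatment.
\end{remark}

\subsection{Arbitrary angular momentum for $d=2$}

\begin{thm}[Energy gap in two dimensions]\label{thm:2d}
Let $d=2$ and $\mu>0$. Let $V$ satisfy Assumption~\ref{ass:basic} and be attractive on
the Fermi sphere. Then $T_c>0$ and
\[
 \Xi=T_c\,\fBCS(h)\,\bigl(1+o_{\lambda\to0}(1)\bigr),
\]
uniformly in $0\le T<T_c$ and in the choice of the minimizer of $\cF_T$. If
$|\cdot|^2V\in L^1(\R^2)$, the relative error is $O(\ee^{-c/\lambda})$. The same holds
for $|\Delta(p)|$, uniformly in $|p|=\sqrt\mu$.
\end{thm}

\begin{remark}[On the assumptions]
We read \cite[Theorem~2.11]{HL} with the conventions of that paper: operators act on
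even functions, and solutions of the gap equation are identified with minimizers. It
is then contained in Theorem~\ref{thm:2d}. We do not need its bound on
$\dim\ker(K_{T_c}+\lambda V)$, its $L^2$ and $L^r$ hypotheses, or its lower cutoff
$\tilde T$ on the temperature.
\end{remark}

\section{Proofs of the main results}

Replacing $V$ by $\mu^{-1}V(\cdot/\sqrt\mu)$ divides $T$, $T_c$ and $\Xi$ by $\mu$, so
we assume $\mu=1$. Note that a point $p$ then has distance at most $|\xi|$ from the
Fermi sphere $\Sph^{d-1}$.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

The sign of $W$ enters only in Section~\ref{sec:conclusion}. Until then we use just
Assumption~\ref{ass:basic} and \eqref{eq:attr}.

\subsubsection{A priori bound on solutions}

Our modulus of continuity and the corresponding norm are
\[
 \omega(r):=\Bigl(\int\min\{1,r|x|\}^2\,|V(x)|\ud x\Bigr)^{1/2},\qquad
 \norm{w}_\omega:=\norm{w}_\infty+\sup_{p\ne q}\frac{|w(p)-w(q)|}{\omega(|p-q|)} .
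\]
The norm is submultiplicative. The function $\omega$ is bounded and non-decreasing,
tends to $0$ as $r\to0$, and satisfies $\omega(sr)\le(1+s)\omega(r)$. If
$|\cdot|^{2\theta}V\in L^1$, then $\omega(r)\le Cr^\theta$.

For $b\in\cH$ put $\norm{b}_V:=\norm{|V|^{1/2}\check b}_2$. From $V\in L^1$ and from
Sobolev's inequality \cite[Chapter~8]{LL}, respectively, we get
\begin{equation}\label{eq:V1}
 \norm{b}_V\le C\norm{b}_1,\qquad \norm{b}_V^2\le C\int(1+p^2)|b|^2\ud p .
\end{equation}
The Cauchy--Schwarz inequality in position space, together with the bound
$|\ee^{-ipx}-\ee^{-iqx}|\le2\min\{1,|p-q||x|\}$, gives
\begin{equation}\label{eq:V2}
 |\ip{a}{W*b}|\le\norm{a}_V\norm{b}_V,\qquad \norm{W*b}_\omega\le C\norm{b}_V .
\end{equation}
For $0<\eta\le1/2$ let $S_\eta:=\{p:|\xi|\le\eta\}$.

\begin{lemma}\label{lem:apriori}
Let $b\in\cH$ and $D=\lambda W*b$. Suppose that $D=Kb$ for some function $K\ge|\xi|$.
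If $\lambda\le c\eta$, then
\[
 \norm{D}_\omega\le C\lambda\int_{S_\eta}|b|\ud p .
\]
The constants do not depend on $\eta$ or $K$.
\end{lemma}

\begin{proof}
Write $b=b_1+b_2$ with $b_1=b\mathbf 1_{S_\eta}$. Outside $S_\eta$ we have
$1+p^2\le3K/\eta$, so
\[
 \norm{b_2}_V^2\le\frac C\eta\ip{b_2}{Kb}=\frac{C\lambda}\eta\ip{b_2}{W*b}
 \le\frac{C\lambda}\eta\norm{b_2}_V\norm{b}_V .
\]
For $\lambda\le c\eta$ this gives $\norm{b_2}_V\le\frac12\norm{b}_V$. Hence
$\norm{b}_V\le2\norm{b_1}_V\le C\norm{b_1}_1$, and \eqref{eq:V2} yields the claim.
\end{proof}

\subsubsection{The critical temperature}

\begin{lemma}\label{lem:Tc}
We have $T_c>0$, and there is a non-zero $\Phi$ with
\begin{equation}\label{eq:lin}
 \Phi=\lambda\,W*\frac{\Phi}{K_{T_c}},\qquad \frac{\Phi}{K_{T_c}}\in\cH .
\end{equation}
Moreover, $\lambda\log(1/T_c)\asymp1$ for small $\lambda$.
\end{lemma}

\begin{proof}
Since $K_T\asymp|\xi|+T$, we have
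$m(T):=\int_{S_\eta}K_T^{-1}\ud p\asymp\log(1+\eta/T)$. Take
$a=\mathbf 1_{S_\eta}Y(p/|p|)/K_T$ with $Y$ from \eqref{eq:attr}. Then
$\ip{a}{K_Ta}\le Cm(T)$. By continuity of $W$ we can fix $\eta$ so small that
$\ip{a}{W*a}\ge c\,m(T)^2$. Thus $\lambda m(T)\le C$ for all $T>T_c$. This shows
$T_c>0$ and $\lambda m(T_c)\le C$.

The bottom of the spectrum of $K_T+\lambda V$ is continuous in $T$, because
$0\le\partial_TK_T\le2$. It is therefore $0$ at $T=T_c$. As $V$ is relatively form
compact, the essential spectrum starts at $2T_c>0$. So $0$ is an eigenvalue, which is
\eqref{eq:lin}. Finally, Lemma~\ref{lem:apriori} gives
$\norm{\Phi}_\infty\le C\lambda m(T_c)\norm{\Phi}_\infty$, that is,
$\lambda m(T_c)\ge c$.
\end{proof}

From now on $\lambda$ is small. Then so is
\[
 \eps:=\omega(T_c).
\]
We have $T_c\le C\eps$, since $\omega(1)\le(1+1/T_c)\eps$.

\subsubsection{Scalar estimates: Proof of Lemma \ref{lem:f}}\label{sec:scalar}

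Let $k_\tau(y):=\tanh(\sqrt y/2\tau)/\sqrt y$, so that $1/K_T^D=k_T(\xi^2+|D|^2)$. Then
\begin{equation}\label{eq:k}
 -k_\tau'(y)\asymp\frac1{(y+\tau^2)^{3/2}},\qquad
 -\partial_\tau k_\tau(y)=\frac1{2\tau^2\cosh^2(\sqrt y/2\tau)}
 \le\frac{C\tau}{(y+\tau^2)^{3/2}} .
\end{equation}
By scaling it suffices to check this for $\tau=1$, where the second bound is clear.
For the first, the partial fraction expansion
$k_1(y)=\sum_{n\ge1\text{ odd}}4/(y+\pi^2n^2)$ shows that $-k_1'$ is positive and
continuous on $[0,\infty)$, and $-k_1'(y)\sim\frac12y^{-3/2}$ at infinity. The first
bound also holds for $k_0(y)=y^{-1/2}$.

The integrand in \eqref{eq:J} is
\[
 j(s,u):=k_t(s^2+u)-k_1(s^2).
\]
Integrating \eqref{eq:k} over $s$, we find
\[
 -J'(u)\asymp\frac1{u+t^2},\qquad
 J(0+)=\int_t^1\frac2\tau\ud\tau=2\log\frac1t\in(0,\infty].
\]
Thus $J$ decreases strictly to $-\infty$ and has exactly one zero $f^2$, where
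$f=\fBCS(h)$. Since $J$ increases with $h$, so does $f$; in particular $f\le\fBCS(1)$.
For $t\ge1/2$ the relation $2\log(1/t)=\int_0^{f^2}|J'|\ud u$ now gives $f\asymp h$.
Monotonicity extends this to $t\le1/2$. As $h\to0$, the left side of the relation is
asymptotic to $2h^2$, and its integrand tends uniformly to
\[
 -\int_\R k_1'(s^2)\ud s=\sum_{n\ge1\text{ odd}}\frac2{\pi^2n^3}=\frac{7\zeta(3)}{4\pi^2}.
\]
Hence $f/h\to C_{\rm univ}$. \qed

\subsubsection{Reduction to the Fermi sphere}

We continue to write $f=\fBCS(h)$.

\begin{lemma}\label{lem:sphere}
Let $g\ge0$ satisfy $\norm{g}_\omega\le C$ and $g=1$ on $\Sph^{d-1}$. Let
$u\in[f^2/2,2f^2]$ and $D=T_c\sqrt u\,g$. Then, for small $\lambda$ and every function
$w$ with $\norm{w}_\omega<\infty$,
\[
 \int_{\R^d}w\left(\frac1{K_T^D}-\frac1{K_{T_c}}\right)\ud p
 =\frac{J(u)}2\int_{\Sph^{d-1}}w\ud\sigma+O\bigl(h^2\eps\norm{w}_\omega\bigr).
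\]
\end{lemma}

\begin{proof}
Assume $\norm{w}_\omega=1$. With $s=\xi/T_c$ and $v=ug(p)^2$, the left side equals
$T_c^{-1}\int w\,j(s,v)\ud p$. Since $u\asymp h^2$ and $\omega(|\xi|)\le\eps(1+|s|)$,
\[
 |w(p)-w(p/|p|)|\le\eps(1+|s|),\qquad |v-u|\le Ch^2\eps(1+|s|).
\]
In particular $v\ge u/2$ for $|s|\le1$. As $u+t^2\asymp1$, it follows that
$s^2+t^2+\min\{u,v\}\ge c(1+|s|)^2$ everywhere. We apply \eqref{eq:k}, writing
$j(s,u)=[k_t-k_1](s^2+u)+[k_1(s^2+u)-k_1(s^2)]$ for the first bound, and obtain
\begin{equation}\label{eq:j}
 |j(s,u)|\le\frac{Ch^2}{(1+|s|)^3}\quad(s\in\R),\qquad
 |j(s,v)-j(s,u)|\le\frac{Ch^2\eps}{(1+|s|)^2}.
\end{equation}
So replacing $w(p)j(s,v)$ by $w(p/|p|)j(s,u)$ costs at most
\[
 Ch^2\eps\int_{\R^d}\frac{T_c\ud p}{(T_c+|\xi|)^2}\le Ch^2\eps,
\]
where we used $d\le3$. In polar coordinates, what remains is
\[
 \frac12\int_{\Sph^{d-1}}w\ud\sigma\int_{-1/T_c}^\infty j(s,u)\,(1+T_cs)^{d/2-1}\ud s .
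\]
For $T_cs\ge-1/2$ the last factor is $1+O(T_c|s|)$. The range $T_cs<-1/2$ contributes
$O(h^2T_c^2)$, both to this $s$-integral and to $J(u)$. By \eqref{eq:j}, the
$s$-integral is therefore $J(u)+O(h^2T_c)$.
\end{proof}

\subsubsection{The exact identity and comparison with $\fBCS$}\label{sec:conclusion}

Now let Assumption~\ref{ass:neg} hold, and let $\Delta>0$ be the radial solution from
Proposition~\ref{prop:unique}. We may take $\Phi$ in \eqref{eq:lin} non-negative and
radial as well. Indeed, \eqref{eq:lin} says that $a=\Phi/K_{T_c}$ is a null vector of
the non-negative form $\ip{a}{K_{T_c}a-\lambda W*a}$. Since $W\ge0$, so is $|a|$, and
then so is the average of $|a|$ over $O(d)$.

Put $a=\Phi/K_{T_c}$ and $b=\Delta/K_T^\Delta$, and let $\Phi_F$, $\Delta_F$ be the
values of $\Phi$, $\Delta$ on the Fermi sphere. Fix $\eta$ such that $W(p)\ge W(0)/2$
for $|p|\le2\eta$. Then $\int W(e-q)\ud\sigma(e)\ge c$ for all $q\in S_\eta$.
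Averaging $\Delta=\lambda W*b$ over the sphere thus gives
$\Delta_F\ge c\lambda\int_{S_\eta}b$, and likewise for $\Phi$. By
Lemma~\ref{lem:apriori},
\begin{equation}\label{eq:flat}
 \norm{\Delta}_\omega\le C\Delta_F,\qquad \norm{\Phi}_\omega\le C\Phi_F .
\end{equation}
In particular $\Phi_F>0$. Next, the symmetry of $W$ gives
\[
 \ip{\Phi}{b}=\lambda\ip{W*a}{b}=\lambda\ip{a}{W*b}=\ip{a}{\Delta},
\]
which is the identity \eqref{eq:identity}.

We now freeze the shapes $g=\Delta/\Delta_F$ and $w=g\,\Phi/\Phi_F$ and vary only the
amplitude. Let
\[
 I(u):=\int_{\R^d}w\left(\frac1{K_T^{T_c\sqrt u\,g}}-\frac1{K_{T_c}}\right)\ud p,
 \qquad u>0 .
\]
The integrand is continuous and decays like $|\xi|^{-3}$. Since $w\ge0$, the function
$I$ is decreasing, and \eqref{eq:identity} says that $I(\Delta_F^2/T_c^2)=0$. On the
interval $[f^2/2,2f^2]$, the bounds \eqref{eq:flat} and Lemmas~\ref{lem:sphere}
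and~\ref{lem:f} give
\[
 I(u)=\tfrac12|\Sph^{d-1}|\,J(u)+O(f^2\eps),\qquad J(f^2)=0,\qquad J'\le-c .
\]
Hence $I\bigl(f^2(1-B\eps)\bigr)>0>I\bigl(f^2(1+B\eps)\bigr)$ for a large constant $B$
and small $\lambda$. The zero $\Delta_F^2/T_c^2$ lies between these two points, so
\begin{equation}\label{eq:DeltaF}
 \Delta_F=T_c\,\fBCS(h)\,\bigl(1+O(\eps)\bigr).
\end{equation}

\subsubsection{Comparing $\Delta_F$ and $\Xi$}\label{sec:Xi}

Clearly $\Xi\le\Delta_F$, and $E_\Delta\ge\Delta_F$ wherever $|\xi|\ge\Delta_F$. At all
other points $|\xi|\le CT_c$, so \eqref{eq:flat} gives
$E_\Delta\ge\Delta\ge\Delta_F(1-C\eps)$. Thus \eqref{eq:DeltaF} holds for $\Xi$ too.
By Lemma~\ref{lem:Tc} we have $T_c\le\ee^{-c/\lambda}$. Hence $\eps=\omega(T_c)\to0$,
and $\eps\le CT_c^\theta$ in case~(a). This proves Theorem~\ref{thm:main}. \qed

\subsection{Two dimensions: Proof of Theorem \ref{thm:2d}}\label{sec:proof2d}

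Let $\Delta$ be the gap function of any minimizer. We no longer know that $|\Delta|$ is
radial, so we replace \eqref{eq:identity} by a comparison of free energies.

The solutions of \eqref{eq:lin} form a finite-dimensional space on which the abelian
group $SO(2)$ acts. We choose $\Phi$ to be a joint eigenvector, so that $|\Phi|$ is
radial. Put
\[
 D_0:=T_c\,\fBCS(h)\asymp hT_c,\qquad M:=hT_c+\max_{\Sph^1}|\Delta| .
\]

\subsubsection{A priori bounds on $\Delta$ and $\Phi$}

Let $A=hT_c+\sup_{S_\eta}|\Delta|$. The map $x\mapsto x/K_T^x$ is increasing, and
$T+A\ge T_c$. On $S_\eta$ we therefore have
$|\Delta|/K_T^\Delta\le A/K_T^A\le CA/(|\xi|+T_c)$. Lemmas~\ref{lem:apriori}
and~\ref{lem:Tc} give
\[
 \norm{\Delta}_\omega\le C\lambda\log(1/T_c)\,A
 \le C\bigl(M+\omega(\eta)\norm{\Delta}_\omega\bigr),
\]
with $C$ independent of $\eta$. Fixing $\eta$ small, we get
$\norm{\Delta}_\omega\le CM$. The same argument with $A=\sup_{S_\eta}|\Phi|$ gives
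$\norm{\Phi}_\omega\le C\max_{\Sph^1}|\Phi|$. So we can normalize $\Phi$ such that
\begin{equation}\label{eq:flat2}
 |\Phi|=D_0\ \text{ on }\Sph^1,\qquad \norm{\Phi}_\omega\le CD_0\le CM,\qquad
 \norm{\Delta}_\omega\le CM .
\end{equation}

We claim that $M\le CT_c$. The function $b=\Delta/K_T^\Delta$ satisfies $|b|\le1$ and
$\ip{b}{K_T^\Delta b}=\lambda\ip{b}{W*b}\le\ip{b}{K_{T_c}b}$. Since
$K_T^\Delta\ge E_\Delta$,
\[
 \int(E_\Delta-|\xi|)\,|b|^2\ud p\le\int(K_{T_c}-|\xi|)\ud p\le CT_c^2 .
\]
Suppose $M\ge2T_c$. By \eqref{eq:flat2}, $|\Delta|\ge M/4$ on a disc of radius $c$
centered on $\Sph^1$. On the part of this disc where $|\xi|\le M$, the integrand on the
left is at least $cM$. Hence $M\min\{M,1\}\le CT_c^2$, which proves the claim.

\subsubsection{Comparison of free energies}

Let $D$ be $\Phi$ or $\Delta$, and put $a_D=D/K_{T_c}$ and $b_D=D/K_T^D$. These two
functions are bounded, and they are comparable for large $p$, so both lie in $\cH$.
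The entry $\hat\gamma$ of $\Gamma_D$ is $O(|b_D|^2+\ee^{-\xi/T_c})$ for large $p$, so
$\Gamma_D$ is a BCS state. Its eigenvalues are $\frac12(1\pm\tanh(E_D/2T))$, whence
\[
 \xi\hat\gamma+T\operatorname{Tr}\hat\Gamma\log\hat\Gamma
 =\frac\xi2+\frac{|D|^2}{2K_T^D}-T\log\Bigl(2\cosh\frac{E_D}{2T}\Bigr).
\]
At $T=0$ the last term is $-E_D/2$. Its derivative with respect to $|D|^2$ is
$-\frac14L(|D|^2)$, where $L(v):=k_T(\xi^2+v)$. Therefore
\[
 \cE(D):=4\bigl(\cF_T[\Gamma_D]-\cF_T[\Gamma_0]\bigr)
 =\cG(D)-\ip{D}{a_D}+2\ip{D}{b_D}-\lambda\ip{b_D}{W*b_D},
\]
with
\[
 \cG(D):=\int_{\R^2}\int_0^{|D|^2}\Bigl(\frac1{K_{T_c}}-L(v)\Bigr)\ud v\ud p .
\]
Let $r_D=b_D-a_D$. We expand $\lambda\ip{r_D}{W*r_D}$. For $\Phi$ we use
$\lambda W*a_\Phi=\Phi$. For $\Delta$ we use $\lambda W*b_\Delta=\Delta$ and
$\lambda\ip{a_\Delta}{W*a_\Delta}\le\ip{\Delta}{a_\Delta}$, which holds by
\eqref{eq:Tc}. The result is
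\[
 \cE(\Phi)=\cG(\Phi)-\lambda\ip{r_\Phi}{W*r_\Phi},\qquad
 \cE(\Delta)\ge\cG(\Delta)+\lambda\ip{r_\Delta}{W*r_\Delta}.
\]
Since $\cE(\Delta)\le\cE(\Phi)$, we conclude that
\begin{equation}\label{eq:compare}
 \cG(\Delta)\le\cG(\Phi)+\lambda\norm{r_\Phi}_V^2+\lambda\norm{r_\Delta}_V^2 .
\end{equation}

\subsubsection{Expansion around the constant gap $D_0$}

Let $R=L(D_0^2)-1/K_{T_c}$. Lemma~\ref{lem:sphere} with $g=1$ and $u=f^2$ says that
\begin{equation}\label{eq:R}
 \Bigl|\int wR\ud p\Bigr|\le Ch^2\eps\norm{w}_\omega .
\end{equation}
Put $z=(\xi^2+T^2+|D|^2)^{1/2}$ and $z_0=(\xi^2+T^2+D_0^2)^{1/2}\asymp|\xi|+T_c$. As
$|D|\le CT_c$, we have $z\le Cz_0$ and $|D|/z\le CT_c/z_0$. Integrating the first
bound of \eqref{eq:k} once and twice gives
\begin{equation}\label{eq:L}
 |D|\,\bigl|L(|D|^2)-L(D_0^2)\bigr|\le C|D|\,\frac{|z-z_0|}{zz_0}
 \le CT_c\frac{|z-z_0|}{z_0^2}
\end{equation}
and
\begin{equation}\label{eq:B}
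\begin{split}
 \cB(D)&:=\int_{\R^2}\int_{D_0^2}^{|D|^2}\bigl(L(D_0^2)-L(v)\bigr)\ud v\ud p\\
 &\hphantom{:}\asymp\int\frac{(z-z_0)^2}{z_0}\ud p
 \asymp\int\frac{(|D|^2-D_0^2)^2}{z_0^3}\ud p .
\end{split}
\end{equation}

We express all terms of \eqref{eq:compare} through $\cB$. First, by \eqref{eq:R} and
\eqref{eq:flat2},
\[
 \cG(D)=\cB(D)-\cB(0)-\int|D|^2R\ud p=\cB(D)-\cB(0)+O(h^2\eps M^2).
\]
Second, $r_D=RD+D\,(L(|D|^2)-L(D_0^2))$. By \eqref{eq:L}, the Cauchy--Schwarz
inequality and $\int z_0^{-3}\le CT_c^{-2}$, the second summand has $L^1$-norm at most
$C\cB(D)^{1/2}$. For the first summand, let $\psi$ be the Fourier transform of
$|V|(RD)^\vee$. Then $\norm{\psi}_\omega\le C\norm{RD}_V$, by \eqref{eq:V2} with $|V|$
in place of $V$. So \eqref{eq:R} gives
\[
 \norm{RD}_V^2=\int\overline D\,\psi\,R\ud p\le Ch^2\eps M\norm{RD}_V .
\]
With \eqref{eq:V1} we obtain $\norm{r_D}_V^2\le C\cB(D)+Ch^2\eps M^2$. Third,
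$\omega(|\xi|)^2\le C\omega(|\xi|)\le C\eps z_0/T_c$, so \eqref{eq:flat2} and
\eqref{eq:B} yield
\[
 \cB(\Phi)\le CD_0^4\int\frac{\omega(|\xi|)^2}{z_0^3}\ud p
 \le\frac{C\eps D_0^4}{T_c^2}\le Ch^2\eps M^2 .
\]
Thus \eqref{eq:compare} becomes $(1-C\lambda)\,\cB(\Delta)\le Ch^2\eps M^2$.

\subsubsection{Conclusion}

By the last bound, \eqref{eq:B} and $hT_c\le M$,
\[
 \int_{|\xi|\le T_c}\bigl(|\Delta|^2-D_0^2\bigr)^2\ud p\le C\eps\,T_cM^4 .
\]
Let $e\in\Sph^1$ and $\rho=\eps^{1/3}\ge T_c$. The set
$\{|\xi|\le T_c,\ |p-e|\le\rho\}$ has area at least $c\rho T_c$. It therefore contains
a point where $\bigl||\Delta|^2-D_0^2\bigr|\le C\rho M^2$. Using \eqref{eq:flat2} and
$\rho\le C\omega(\rho)$, we get
\[
 \bigl||\Delta(e)|^2-D_0^2\bigr|\le C\omega(\rho)M^2\qquad\text{for all }e\in\Sph^1 .
\]
In particular $M^2\le CD_0^2+C\omega(\rho)M^2$, so $M\le CD_0$ for small $\lambda$.
Hence $|\Delta|=D_0\bigl(1+O(\omega(\rho))\bigr)$ on $\Sph^1$. The argument of
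Section~\ref{sec:Xi}, with $\min_{\Sph^1}|\Delta|$ in place of $\Delta_F$, gives the
same formula for $\Xi$. Finally, $\omega(\rho)\to0$ as $\lambda\to0$, and
$\omega(\rho)\le CT_c^{1/3}$ if $|\cdot|^2V\in L^1$. This proves
Theorem~\ref{thm:2d}. \qed

\appendix
\section{Uniqueness: Proof of Proposition \ref{prop:unique}}\label{app}

Let $W>0$ on the open ball of radius $r$ about the origin. A solution $\Delta\ge0$ of
\eqref{eq:gap} is bounded and continuous by \eqref{eq:V2}. If it is positive at $q$,
then by \eqref{eq:gap} it is positive on the ball of radius $r$ about $q$. So every
non-zero solution $\Delta\ge0$ is strictly positive.

Take a minimizer and replace $\hat\alpha$ by $|\hat\alpha|$. This leaves the integral
in \eqref{eq:functional} unchanged, and it does not increase the last term because
$W\ge0$. The new state is thus a minimizer, and its gap function is a non-zero
solution $\Delta\ge0$. In particular $|\hat\alpha|>0$. The two interaction energies
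agree, so $\hat\alpha(p)$ and $\hat\alpha(q)$ have the same phase for almost all
$p,q$ with $|p-q|<r$. The phase of $\hat\alpha$ is therefore constant.

Now let $\Delta_1$ and $\Delta_2$ be positive solutions, and put $K_i=K_T^{\Delta_i}$
and $b_i=\Delta_i/K_i$. Integrating
\[
 2b_2(p)b_2(q)\le b_2(p)^2\,\frac{b_1(q)}{b_1(p)}+b_2(q)^2\,\frac{b_1(p)}{b_1(q)}
\]
against $\lambda W(p-q)$ and using \eqref{eq:gap} gives
$\int K_2b_2^2\le\int K_1b_2^2$. We add the same inequality with the indices exchanged
and find
\[
 \int(K_1-K_2)(b_1^2-b_2^2)\ud p\le0 .
\]
For $\xi\ne0$, both $K_T^x$ and $x/K_T^x=(x/E_x)\tanh(E_x/2T)$ increase strictly with
$x>0$. Hence $\Delta_1=\Delta_2$. Since \eqref{eq:gap} is invariant under $O(d)$, the
unique positive solution is radial. \qed

\end{document}
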